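# IR Free or Interacting? Counterexamples, and a Diagnostic from the Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intriligator conjectured that the correct infrared phase of a 4d gauge theory is the candidate with the larger conformal anomaly $a$. He also made the stronger conjecture that, in $\mathcal N=1$ theories, no operator with R-charge above $5/3$ becomes free. We show that both conjectures are false. An asymptotically free theory with no superpotential is IR free, although its interacting candidate has the larger $a$. A family of confining theories has free mesons of R-charge $2-4/n$. This family shows that Gerchkovitz's bound $R<2$ is optimal, as is its consequence $a_{\rm int}<9\,a_{\rm free}$. We then derive a replacement for the diagnostic. When the UV R-charges lie between 0 and 2, the signs of finitely many coefficients of the supersymmetric index always exclude either the confining or the interacting candidate. The same method proves the $5/3$ bound for confining phases of simple gauge groups with one type of matter and no superpotential.

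## 1. Introduction

An asymptotically free gauge theory can flow to free fields or to an interacting conformal field theory. Often there is a candidate of each kind, and both match the 't Hooft anomalies. Intriligator [1] proposed two conjectures for choosing between them.

- The *weak conjecture*: the correct phase is the one with the larger conformal anomaly $a$.
- The *strong conjecture*: an operator becomes free only if that increases $a$. For an $\mathcal N=1$ chiral operator, this means that its charge under the conserved R-symmetry is at most $5/3$.

Both held in every example examined in [1]. They also predicted that $SU(2)$ with isospin $3/2$ matter [2] does not confine.

That prediction was later supported by Vartanov's computation of the index [3] and by a different conjectured inequality of Buican [4]. The strongest general result is due to Gerchkovitz [5]. She showed that if all UV chiral fields have $0<R<2$, and the IR theory consists of free chiral bound states, then these too have $0<R<2$. This leaves open the window $5/3<R<2$, and it does not decide the weak conjecture. Recently, Nakayama and Okazaki [6] used the growth of the plethystic logarithm of the index as an obstruction to confinement. These index arguments can reject the free candidate. They do not reject the interacting one.

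We obtain four results.

1. **Both conjectures are false.** They fail for an asymptotically free $SU(2)^2\times SU(3)\times SU(4)$ theory with $W=0$. Its interacting candidate satisfies the unitarity bound on chiral operators, the $a$-theorem and the conformal collider bounds (section 3.3).

2. **The optimal constants are $2$ and $9$.** Among confining theories obeying the hypothesis of [5], the supremum of the R-charge of a free field is $2$, rather than $5/3$. The supremum of $a_{\rm int}/a_{\rm free}$ is $9$, rather than $1$ (section 3.4).

3. **There is a two-sided diagnostic that can be derived.** Under the same hypothesis, the terms of the index with R-charge below $4/3$ exclude either the confining or the interacting candidate, whenever the two differ (section 2).

4. **The $5/3$ bound is true in a natural class.** It holds for every confining phase of a simple gauge group with $W=0$ and one type of matter of positive R-charge, apart from fields that can pair up in a mass term (section 3.2).

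The counterexamples use only perturbation theory and the standard confining descriptions of $SU(N)$ with $N+1$ flavors [7] and $Sp(2N)$ with $2N+4$ fundamentals [8]. The positive results use the RG invariance of the index [9,5] and the unitarity bounds. The arguments are at the usual level of rigor for exact results in supersymmetric gauge theory.

Several ingredients have precedents. Fields with $R>5/3$ are known to be what a putative UV fixed point of a theory that is not asymptotically free needs in order to satisfy the $a$-theorem [10]. One gauge coupling can drive another IR free [11]. Low orders of the index are a familiar test of unitarity [12]. The value $4/3$ also appears in Hook's conjectural extension of $a$-maximization [13].

## 2. Exact results for $a$ and the index

Throughout, $R$ is the R-symmetry conserved along the flow, called $R^{(0)}$ in [1]. The Dynkin index $\mu$ is $1$ for the fundamental of $SU(N)$ or $Sp(2N)$. The one-loop coefficient is $b=(3\mu_{\rm adj}-\mu)/2$, where $\mu$ is the total index of the matter.

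For the superconformal R-symmetry [14],

$$a=\tfrac{3}{32}\left(3\,{\rm Tr}R^3-{\rm Tr}R\right),\qquad c=\tfrac1{32}\left(9\,{\rm Tr}R^3-5\,{\rm Tr}R\right).\tag{2.1}$$

A free vector multiplet has $a=9/48$, and a free chiral multiplet has $a=1/48$. If a chiral field of charge $R$ becomes free, $a$ changes by [15]

$$f(R)=\tfrac1{96}(2-3R)^2(5-3R).\tag{2.2}$$

We use the two scenarios of [1].

- In the **interacting scenario**, some gauge invariant chiral operators with $R\le 2/3$ are free. The rest of the IR theory is a unitary SCFT $\mathcal T$, whose superconformal R-symmetry is $R$.
- In the **confining scenario**, the IR theory is a finite set of free chiral fields $X_j$, of any R-charges.

In the comparison of [1], the interacting scenario frees just those $X_j$ with $R_j\le2/3$. Anomaly matching then gives

$$a_{\rm free}-a_{\rm int}=\sum_{R_j>2/3}f(R_j).\tag{2.3}$$

If the free phase contains gauge fields, its charged chiral fields are all included in the sum, as the magnetic quarks are in [1].

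For the rest of this section, assume that all UV chiral fields have $0<R_i<2$. By [5], a confining phase then has $0<R_j<2$. On $2/3\le R<2$ we have $f(R)>f(2)=-8/48$. Each field contributes $1/48$ to $a_{\rm free}$, so

$$a_{\rm int}<9\,a_{\rm free}\qquad\text{in every such confining theory.}\tag{2.4}$$

**The low-order index.** Let $H$ be a compact flavor symmetry group. The index is

$$I={\rm Tr}\,(-1)^F\,t^{R+2\bar j_3}\,y^{2j_3}\,z,\qquad z\in H.$$

In the UV, a scalar contributes $t^{R_i}$ and a conjugate fermion contributes $-t^{2-R_i}$. Each gaugino or derivative carries a factor $t\,y^{\pm1}$. A $y$-independent term containing these needs at least two of them, and so has order at least $t^2$. Therefore the $y$-independent part of the index is

$$I_0=\int_G dg\ \prod_i\frac{\det_{\bar r_i}\left(1-t^{2-R_i}gz\right)}{\det_{r_i}\left(1-t^{R_i}gz\right)}+O(t^2),\tag{2.5}$$

where $r_i$ is the representation of $G\times H$ carried by the $i$th field.

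Only finitely many powers of $t$ occur below $t^2$. Matching them in increasing order defines unique integers $\nu(s,\rho)$, for $0<s<2$ and irreducible representations $\rho$ of $H$:

$$I_0=\prod_{s,\rho}{\det}_\rho(1-t^sz)^{-\nu(s,\rho)}+O(t^2).\tag{2.6}$$

These are the first coefficients of the plethystic logarithm. They are computed from the UV field content alone.

**The confining scenario.** Let $N(s,\rho)$ be the number of free multiplets with R-charge $s$ in the representation $\rho$. Applying (2.5) with no gauge group gives

$$\nu(s,\rho)=N(s,\rho)-N(2-s,\bar\rho).\tag{2.7}$$

Two multiplets $(s,\rho)$ and $(2-s,\bar\rho)$ can be joined by a mass term that respects $R$ and $H$, and they cancel in the index. We call $(s,\rho)$ *unpaired* if $N(s,\rho)>N(2-s,\bar\rho)$. By (2.7),

$$(s,\rho)\ \text{is unpaired}\iff \nu(2-s,\bar\rho)<0 .\tag{2.8}$$

**The interacting scenario.** We need the low-order index of a unitary SCFT. A superconformal primary of spin $(j,\bar j)$ obeys either $\Delta\ge2+2j-\frac32R$, or $j=0$ and $\Delta=-\frac32R$. Apart from the identity, two kinds of multiplet contribute to the index [16,12].

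(i) *Chiral multiplets* have $\bar j=0$ and $\Delta=\frac32R$. Their contribution begins with $(-1)^{2j}\,t^R\chi_j(y)$, and the bound gives $R\ge\frac23(1+j)$. Further terms have at least one more power of $t$. Below $t^{4/3}$, there are thus only scalars with $R\ge2/3$ and spinors with $R\ge1$. The spinors contribute odd powers of $y$.

(ii) *Semishort multiplets* have $\Delta=2+2\bar j+\frac32R$, and their contribution begins at $t^{R+2\bar j+2}$. The first alternative of the bound gives $3R\ge2(j-\bar j)$, so the exponent is at least $2$. The second gives $\Delta=1+\bar j$, so the exponent is $\frac43(1+\bar j)\ge\frac43$.

It follows that

$$I_0(\mathcal T)=1+\sum_{2/3\le s<4/3}\chi_s(z)\,t^s+O(t^{4/3}),\tag{2.9}$$

where $\chi_s$ is the character of the scalar chiral primaries of charge $s$. The product of any two terms in the sum is $O(t^{4/3})$. So in (2.6), for $s<4/3$, $\mathcal T$ contributes just the multiplicities of these primaries.

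A decoupled field of charge $R\le2/3$ contributes positively at $s=R$. Its negative contribution is at $s=2-R\ge4/3$. Terms that depend on $y$ begin at order $t$ in each factor, so their products do not affect $I_0$ at this order. Hence

$$\text{interacting scenario}\ \Longrightarrow\ \nu(s,\rho)\ge0\quad\text{for all }s<4/3.\tag{2.10}$$

Combining (2.8) and (2.10) gives our **diagnostic**:

> *If $\nu(s,\rho)<0$ for some $s<4/3$, the interacting scenario is impossible. If there is no such negative coefficient, no confining phase can contain an unpaired field with $R>2/3$.*

If a confining candidate has no unpaired field with $R>2/3$, then, with its pairs removed, it is just the interacting scenario with trivial $\mathcal T$. So whenever the two candidates differ by more than such pairs, a finite computation eliminates one of them.

The statement holds for any $R$ in the assumed range, whichever one $a$-maximization [17] selects. It does not establish the surviving candidate, since a third phase could be correct. Nor does it distinguish an interacting phase from one with free gauge fields.

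The test is simplest when $W=0$ and all $R_i\le2/3$. The fermions then first enter (2.5) at order $t^{4/3}$ or higher. Below that order, $I_0$ is the Hilbert series of the classical gauge invariants. A negative coefficient therefore requires a classical relation among the invariants with R-charge below $4/3$.

**When the $5/3$ bound holds.** By (2.8), the strong conjecture for the unpaired fields of a confining phase is equivalent to

$$\nu(s,\rho)\ge0\quad\text{for all }s<1/3.\tag{2.11}$$

Let $R_{\max}$ be the largest R-charge of a UV chiral field. Let $r$ be the smallest R-charge of a non-constant gauge invariant polynomial in the scalars. Set $s_0=\min(2-R_{\max},\,2r)$.

Below order $t^{s_0}$, no fermion enters (2.5), and neither does any product of two invariants. So $\nu(s,\rho)\geq0$ for $s<s_0$. By (2.8), *every unpaired field of a confining phase obeys*

$$R(X)\le\max\left(R_{\max},\ 2-2r\right).\tag{2.12}$$

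This strengthens the bound of [5] for unpaired fields in each individual theory. It gives $R(X)\le5/3$ whenever $R_{\max}\le5/3$ and $r\ge1/6$.

## 3. Examples

### 3.1. $SU(N_c)$ SQCD

For $N_c<N_f<3N_c$, the quarks have $R=(N_f-N_c)/N_f$. The lowest relation is a contraction of a meson with a baryon, of degree $N_c+2$.

For $N_f=N_c+1$, this relation has $R=(N_c+2)/(N_c+1)$, and no generator has that charge. If $N_c\ge3$, it gives a negative coefficient below $4/3$. The scenario with free mesons and interacting baryons is therefore excluded, in agreement with [7]. For $N_c=2$, all composites have $R=2/3$ and the two scenarios coincide.

For $N_f\ge N_c+2$, the lowest relation has $R\ge2$. There is no negative coefficient below $4/3$, so the theory cannot confine to a spectrum with an unpaired field above the unitarity bound.

### 3.2. Simple gauge groups with one type of matter

Let $G$ be simple and $W=0$. Let the matter consist of copies of one nontrivial irreducible representation, or of copies of such a representation together with its conjugate. Assume $\mu>\mu_{\rm adj}$. Symmetry then fixes a common R-charge

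$$\delta=\frac{\mu-\mu_{\rm adj}}{\mu}\in(0,1).$$

*In any confining phase of such a theory, every unpaired field has $R\le5/3$.* By (2.3), the weak conjecture then also holds for a spectrum without pairs, in the form $a_{\rm free}\geq a_{\rm int}$. The proof does not need a list of the theories that confine.

Every non-constant invariant has degree at least two, so $r\ge2\delta$. If $\delta\ge1/12$, the claim follows from (2.12).

Suppose that $\delta<1/12$. Anomaly cancellation makes $\mu-\mu_{\rm adj}$ even [18], and hence at least $2$. Therefore

$$\mu_{\rm adj}>22,\qquad \mu_{\rm adj}<\mu<\tfrac{12}{11}\mu_{\rm adj}.\tag{3.1}$$

The table lists the groups with $\mu_{\rm adj}>22$. For each, it includes all irreducible representations other than the adjoint with index below $\frac{12}{11}\mu_{\rm adj}$, up to conjugation [19].

| $G$ | $\mu_{\rm adj}$ | representations (index) |
|---|---|---|
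| $SU(N)$, $N\ge12$ | $2N$ | fundamental $(1)$, antisymmetric $(N-2)$, symmetric $(N+2)$ |
| $Sp(2N)$, $N\ge11$ | $2N+2$ | fundamental $(1)$, antisymmetric $(2N-2)$ |
| $SO(N)$, $N\ge14$ | $2N-4$ | vector $(2)$, symmetric $(2N+4)$, spinor of $SO(14)$ $(16)$ |
| $E_6$ | $24$ | $\mathbf{27}$ $(6)$ |
| $E_7$ | $36$ | $\mathbf{56}$ $(12)$ |
| $E_8$ | $60$ | none |

Taking multiples, only three families can satisfy (3.1):

- SQCD with gauge group $SU$, $SO$ or $Sp$;
- $SU(N)$ with one symmetric tensor and its conjugate;
- $SO(N)$ with one symmetric tensor.

In the last two families, the invariants form a polynomial ring, with no relations [20]. In SQCD, relations have degree at least $N+2$ for $SU(N)$ and $SO(N)$, and at least $2N+2$ for $Sp(2N)$ [20]. The respective values of $\delta$ are at least $1/(N+1)$, $1/(N-1)$ and $1/(N+2)$. So every relation has $R>1$.

The fermions enter (2.5) only at order $t^{2-\delta}$. Hence (2.11) holds in all three families, which completes the proof.

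### 3.3. Counterexamples with no superpotential

Consider the following theory, with $W=0$.

| | $SU(2)_1$ | $SU(2)_2$ | $SU(3)$ | $SU(4)$ | $R$ |
|---|---|---|---|---|---|
| $Q_1$ | $\mathbf 2$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 6$ | $1/3$ |
| $Q_2$ | $\mathbf 1$ | $\mathbf 2$ | $\mathbf 1$ | $\mathbf 6$ | $1/3$ |
| $Q$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 3$ | $\bar{\mathbf 4}$ | $1/4$ |
| $\tilde Q$ | $\mathbf 1$ | $\mathbf 1$ | $\bar{\mathbf 3}$ | $\mathbf 4$ | $1/4$ |
| $P$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 6$ | $23/12$ |

The theory is non-chiral, and each $SU(2)$ has six doublets, so there are no gauge anomalies. The one-loop coefficients are $b=(3,3,5,4)$. All four couplings are asymptotically free.

The only continuous flavor symmetry is the baryon number $\mathcal B$, under which $Q$ and $\tilde Q$ have charges $\pm1$. It is odd under charge conjugation, so it does not mix with $R$. The first three anomaly conditions fix the first four R-charges. The $SU(4)$ condition,

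$$8+8\left(\tfrac13-1\right)+6\left(\tfrac14-1\right)+2\,(R_P-1)=0,$$

gives $R_P=23/12$.

**The actual IR phase.** Choose the $SU(4)$ coupling $g_4$ to be very small at the scales where the other three groups become strong. Those groups share no matter. Each has one more flavor than colors, and so confines [7]. What remains is an $SU(4)$ gauge theory with the following matter.

| | $SU(4)$ | $R$ |
|---|---|---|
| $M_1=Q_1Q_1,\ \ M_2=Q_2Q_2$ | $\mathbf{15}$ each | $2/3$ |
| $M=Q\tilde Q$ | $\mathbf{15}+\mathbf 1$ | $1/2$ |
| $B=Q^3,\ \ \tilde B=\tilde Q^3$ | $\mathbf 4,\ \bar{\mathbf 4}$ | $3/4$ |
| $P$ | $\mathbf 6$ | $23/12$ |

Up to coefficients, its superpotential is

$$W={\rm Pf}\,M_1+{\rm Pf}\,M_2+BM\tilde B-\det M .$$

No linear or mass term can be generated. The gauge invariant terms of those types have $R=\frac12,\,1,\,\frac76,\,\frac43,\,\frac32$ or $\frac{23}6$, and never $2$.

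The matter now has $\mu=3\cdot8+2+2=28$, so $b=-2$. Since $g_4$ is tiny, the cubic couplings first flow to small values, as in [7]. Perturbation theory then applies. The gauge coupling flows to zero because $b<0$, and the Yukawa couplings, which could be sustained only by the gauge coupling, follow it.

The theory is thus IR free, with 15 vector multiplets and 60 chiral multiplets:

$$48\,a_{\rm free}=9\cdot15+60=195.\tag{3.2}$$

The field $P$ is IR free with $R=23/12>5/3$. This contradicts the strong conjecture, applied to charged fields as in [1].

**The interacting scenario.** The anomalies are

$${\rm Tr}R=29-16-18+\tfrac{11}2=\tfrac12,\qquad 
{\rm Tr}R^3=29-\tfrac{64}9-\tfrac{81}8+\tfrac{1331}{288}=\tfrac{1573}{96}.$$

The IR table gives the same values.

The $SU(2)^2\times SU(3)$ invariant polynomials are generated by the fields in that table. So the only gauge invariant polynomial with $0<R\le2/3$ is ${\rm Tr}M$, which we take to be free. Equations (2.1) and (2.2) give

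$$48\,a_{\rm int}=\tfrac{14013}{64}+\tfrac7{16}=\tfrac{14041}{64}\approx219.4.\tag{3.3}$$

As a check, (2.3) gives

$$a_{\rm free}-a_{\rm int}=15f(\tfrac12)+8f(\tfrac34)+6f(\tfrac{23}{12})=\tfrac1{96}\left(\tfrac{105}8+\tfrac{11}8-\tfrac{2025}{32}\right)=-\tfrac{1561}{3072},$$

which agrees with (3.2) and (3.3).

Thus $a_{\rm int}>a_{\rm free}$. *The weak conjecture selects the interacting phase, but the theory is IR free.*

The interacting candidate passes the standard tests.

- Every remaining gauge invariant polynomial has $R>2/3$. Freeing further operators with $R<5/3$ would only raise $a_{\rm int}$.
- The UV theory has 29 vector and 54 chiral multiplets. So $48\,a_{UV}=315>48\,a_{\rm int}$, as the $a$-theorem [21] requires.
- The interacting sector has $a=4659/1024$ and $c=4595/1024$. This is well inside the collider bounds $\frac12\le a/c\le\frac32$ [22].
- The flavor central charge is $-3\,{\rm Tr}R\mathcal B^2=54>0$. Equivalently, $R$ is a local maximum of the trial $a$-function.

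**A gauge invariant version.** With $W=0$, the strong conjecture also fails for a gauge invariant operator. Take $SU(2)_1\times SU(2)_2\times SU(2)_3$, with three fields $Q$ in the $(\mathbf2,\mathbf2,\mathbf1)$, one field $U$ in the $(\mathbf1,\mathbf2,\mathbf2)$, and four fields $V$ in the $(\mathbf1,\mathbf1,\mathbf2)$. Here $b=(3,2,3)$, and the flavor symmetry is $SU(3)\times SU(4)$. The anomaly conditions fix

$$R_Q=\tfrac13,\qquad R_U=1,\qquad R_V=0.$$

Let $SU(2)_2$ be weak when the other two groups confine. It is left with three triplets $QQ$ and four doublets $UV$, so it has $b=-2$. Among the singlets is $X=\det U$, with $R(X)=2$.

The only linear or mass term allowed by the symmetries is $X$ itself. The three anomalous $U(1)$ symmetries fix its coefficient to be proportional to $\Lambda_1^3/\Lambda_2^2$. This is singular at weak coupling, $\Lambda_2\to0$, so the term is absent. The theory is IR free as before, and $X$ is a free gauge invariant field with $R>5/3$. There is no conflict with [5], because $R_V=0$.

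### 3.4. Confining counterexamples, and the optimal bounds

We now construct theories that flow to free chiral fields alone, with all UV charges in $(0,2)$.

Fix integers $n\ge4$ and $m\ge1$, and take the gauge group $Sp(2n-4)\times SU(2)^m$. The $Sp$ factor has $2n$ fundamentals $q_i$. The $a$th $SU(2)$ has six doublets, $u^a_1,\dots,u^a_4$ and $v^a_1,v^a_2$. Let $J$ denote a standard symplectic form on the flavor indices, and set $Y=\frac1{2n}\sum_{i,j}J_{ij}\,q_iq_j$.

Add gauge singlets $S^{ij}$ (antisymmetric and $J$-traceless), $T_a^{kl}$ (antisymmetric) and $U_a^{k\alpha}$. Couple them through the cubic superpotential

$$W_{\rm tree}=S^{ij}q_iq_j+\sum_{a=1}^m\left[\,T_a^{kl}\left(u^a_ku^a_l-J_{kl}\,Y\right)+U_a^{k\alpha}\,u^a_kv^a_\alpha\,\right].\tag{3.4}$$

This preserves a flavor symmetry $Sp(2n)\times[Sp(4)\times SU(2)]^m$.

There is exactly one R-symmetry commuting with this group. The $Sp$ anomaly condition gives $R_q=1/n$. The couplings of $T_a$ give $R_u=R_q$. Each $SU(2)$ anomaly condition gives $4R_u+2R_v=2$. Hence

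$$R_q=R_u=\tfrac1n,\qquad R_v=1-\tfrac2n,\qquad R_S=R_T=2-\tfrac2n,\qquad R_U=1+\tfrac1n .\tag{3.5}$$

All of these lie in $(0,2)$.

Every gauge factor is asymptotically free. The Yukawa couplings can be made asymptotically free as well, by adding one heavy flavor to each factor. A factor $Sp(2N)$ then has $b=2N$, while its quarks have Casimir $C=(2N+1)/4$. Small Yukawa couplings run at high energy $E$ as $y^2\sim(\ln E)^{-4C/b}$. Since $4C>b$, they fall faster than $g^2$, so it is consistent to neglect their own contribution to the running. The heavy flavors have $R=1$ and play no further role.

**The IR phase.** Take the Yukawa couplings to be small at the strong coupling scales. Each factor $Sp(2N)$ has $2N+4$ light fundamentals. It therefore confines to its antisymmetric meson matrix, with the Pfaffian of that matrix as superpotential [8].

Every term in (3.4) is now a mass term, and so is relevant. The singlets appear linearly, and each pairs with an independent combination of mesons. Their equations of motion set

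$$q_iq_j=Y J_{ij},\qquad u^a_ku^a_l=YJ_{kl},\qquad u^a_kv^a_\alpha=0 .$$

The remaining massless fields are $Y$ and the $m$ mesons $X_a=v_1^av_2^a$. Restricting the Pfaffians to this locus gives

$$W=c_0\,Y^n+\sum_{a=1}^m c_a\,X_aY^2,\qquad R(Y)=\tfrac2n,\qquad R(X_a)=2-\tfrac4n .\tag{3.6}$$

The first term is irrelevant, and the others are marginally irrelevant. So $Y$ and all the $X_a$ are free in the IR.

The $X_a$ are gauge invariant and unpaired, and *for $n>12$ they violate the strong conjecture.* The first case is $Sp(22)\times SU(2)$, with $R(X)=22/13$.

In the interacting scenario, only $Y$ is free. By (2.3),

$$a_{\rm free}=\frac{m+1}{48},\qquad a_{\rm int}-a_{\rm free}=\frac m6\left(1-\frac3n\right)^2\left(1-\frac{12}n\right).\tag{3.7}$$

*The weak conjecture also fails for every $n>12$.* As $n,m\to\infty$,

$$R(X_a)\to2,\qquad a_{\rm int}/a_{\rm free}\to9 .$$

Neither the constant $2$ in [5] nor the constant $9$ in (2.4) can be lowered. In particular, comparing $a$ excludes confinement in this class when $a_{\rm int}\ge9\,a_{\rm free}$, and no smaller threshold is valid.

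The diagnostic of section 2 gives the right answer here, and we can check this directly in the UV. Take $H$ trivial and $n>12$. The only fields entering (2.5) through order $t^{4/n}$ are $q$, $u$ and the conjugate fermions of $S$ and $T$.

At $s=2/n$, these fermions cancel all the mesons but one, so $\nu(2/n)=1$. At $s=4/n$, each $SU(2)$ has the classical relation ${\rm Pf}(u^au^a)=0$, so $\nu(4/n)=-m$. This agrees with (2.7) and (3.6). The negative coefficient excludes the interacting scenario.

These counterexamples use product gauge groups. We have not settled either conjecture for general simple-group theories with $W=0$ and several types of matter, or for non-supersymmetric QCD.

### 3.5. $SU(2)$ with isospin $3/2$ matter

Finally, we return to the theory of [2], where $R(Q)=3/5$. The first invariant polynomial, $Q^4$, has $R=12/5$. The first invariant containing a conjugate fermion, $Q\bar\psi$, has $R=2$. So $I_0=1+O(t^2)$, and every $\nu(s,\rho)$ vanishes.

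By (2.7), a confining phase would have $N(s)=N(2-s)$ for all $s$. It would then have ${\rm Tr}R=0$, whereas the UV theory has ${\rm Tr}R=7/5$. No finite set of free chiral fields can describe this theory. This includes the proposed spectrum $X=Q^4$, which was excluded in [3,5].

The prediction of [1] for this model therefore survives the failure of the conjectures. For the proposed spectrum, $a_{\rm int}/a_{\rm free}\approx30.7$, which exceeds the optimal threshold $9$.
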